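\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Db}{\operatorname{D}^{\mathrm b}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}

\title[Isomorphisms of toric Calabi-Yau hypersurfaces]{Isomorphisms of toric Calabi-Yau hypersurfaces and uniqueness of their mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a Calabi-Yau variety of dimension at least three with terminal singularities is a nondegenerate anti-canonical hypersurface in two Gorenstein toric Fano varieties, one of them $\Q$-factorial. We prove that its two equations differ by an automorphism of a third toric variety. As applications, the two Batyrev mirror families are birational and derived equivalent, and a smooth toric Fano variety of dimension at least four is determined by the deformation class of its Calabi-Yau hypersurface.
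\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The input of a toric mirror construction is a Calabi-Yau variety $X$ together with a toric variety containing it and an equation. The mirror ought to depend on $X$ alone, up to birational and derived equivalence. Doran, Favero, and Kelly \cite[Theorem 1.2]{DFK} addressed the dependence on the equation and on the construction, keeping the toric Fano variety fixed. This article concerns the dependence on the toric variety.

The question is not empty, because one Calabi-Yau manifold can come from several reflexive polytopes.

\begin{example}\label{ex}
Let $P$ and $P'$ be the toric Fano fourfolds whose Cox coordinates are graded by the columns of
\[
\begin{pmatrix}1&1&1&1&3&0\\0&0&0&0&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1&1&1&3&0\\-1&0&0&0&1&1\end{pmatrix}.
\]
The first is smooth, and the second has a Gorenstein quotient singularity of order four. A general anti-canonical hypersurface in $P$ has equation
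\[
x_5^2g_1+x_5x_6g_4+x_6^2g_7=0,
\]
where $g_k$ is a form of degree $k$ in $x_1,\dots,x_4$. Change coordinates so that $g_1=x_1$, substitute $x_1=x_1'x_6$, and divide by $x_6$. The result is a general anti-canonical hypersurface in $P'$, and the substitution is an isomorphism of smooth threefolds. The mirror linear system for $P$ is spanned by $1,t_1,t_2,t_3,t_4^{\pm1}$ and $t_4^3/(t_1t_2t_3)$. The one for $P'$ contains the further monomial $t_1t_4$ and lives on a different toric variety.
\end{example}

We show that such coincidences do not produce new mirrors.

\begin{theorem}\label{thm:mirror}
Let $X\subset P$ and $X'\subset P'$ be nondegenerate anti-canonical hypersurfaces in Gorenstein toric Fano varieties of dimension $d\ge4$, with $P$ $\Q$-factorial. Let $\varphi\colon X\to X'$ be an isomorphism. Assume that $X$ has terminal singularities or, more generally, that
\begin{equation}\tag{$*$}\label{star}
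\varphi^*(-K_{P'})\text{ is the restriction of an ample $\Q$-divisor on }P.
\end{equation}
Then a general Batyrev mirror $\mathcal Y$ of $X\subset P$ is birational to a Batyrev mirror $\mathcal Y'$ of $X'\subset P'$ with $\Db(\operatorname{coh}\mathcal Y)\cong\Db(\operatorname{coh}\mathcal Y')$, and conversely.
\end{theorem}

No compatibility of $\varphi$ with the two polarizations is required, and in Example~\ref{ex} they differ. For smooth hypersurfaces it is enough that $X$ and $X'$ be deformation equivalent.

Earlier comparisons of mirrors start from shared toric data. This is so for Berglund-H\"ubsch-Krawitz mirrors \cite{Sho,FK}, for Batyrev-Borisov double mirrors \cite{Li,FK17}, and in \cite{DFK}. Coincidences between different ambient spaces were found among weighted K3 surfaces by Kobayashi and Mase \cite{KM}. For threefolds they have been studied by computing topological invariants when $h^{1,1}$ is small \cite{Gen}, and they are an obstacle to counting the threefolds in the Kreuzer-Skarke list \cite{MOS}. The extension of isomorphisms to the ambient space goes back to Matsumura and Monsky \cite{MM}. It is known for weighted projective spaces \cite{PS,Ess}, where the class group singles out a polarization; see \cite{Que} for automorphisms of hypersurfaces in other polarized varieties.

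Example~\ref{ex} shows that isomorphisms need not extend. To say what happens instead, let $M$ and $N$ be dual lattices of rank $d$. Let $\nabla\subset N_\R$ be the reflexive polytope of $P$, with vertices $u_1,\dots,u_r$ and polar polytope $\Delta\subset M_\R$. In the Cox coordinates $x_1,\dots,x_r$, the hypersurface $X$ has equation
\[
f=\sum_{m\in\Delta\cap M}c_m\prod_k x_k^{\langle m,u_k\rangle+1}.
\]
We write $\widehat X$ for the zero locus of $f$ in the Cox open set of $P$. Two rays of a fan are \emph{adjacent} if they span a cone.

\begin{definition}\label{def:tilt}
Let $V$ be a set of indices, and for each $v\in V$ let $a(v)\notin V$ be an index and $j_v\ge1$ an integer. Put $\bar u_v=u_v-j_vu_{a(v)}$ for $v\in V$ and $\bar u_k=u_k$ for $k\notin V$. A projective simplicial toric variety $\bar P$ with ray generators $\bar u_1,\dots,\bar u_r$ is a \emph{tilt} of $(P,X)$ if:
\begin{enumerate}
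\item[(T1)] the functions $\bar x_k=x_k\prod_{a(v)=k}x_v^{j_v}$ embed $\widehat X$ as a closed hypersurface in the Cox open set of $\bar P$;
\item[(T2)] for $v\in V$, the point $\bar u_v$ is interior to a facet of $\nabla$, and the dual vertex $m_v$ of $\Delta$ satisfies $\langle m_v,u_{a(v)}\rangle=0$ and $\langle m_v,\bar u_k\rangle=-1$ for every $k\neq a(v)$ with $\bar u_k$ adjacent to $\bar u_v$.
\end{enumerate}
\end{definition}

A tilt has the same torus as $P$ and contains $X$ as the zero locus of the same Laurent polynomial. It is therefore an instance of the construction in \cite[Theorem 1.4]{DFK}, where one equation is read on two toric varieties. Our main technical result is a converse: up to an ambient automorphism, this construction accounts for every isomorphism.

\begin{theorem}\label{thm:main}
In the situation of Theorem~\ref{thm:mirror}, there is a toric variety $\bar P$ which is a tilt of both $(P,X)$ and $(P',X')$, and $\varphi$ is the restriction of an automorphism of $\bar P$. If neither reflexive polytope $\nabla,\nabla'$ has a lattice point in the interior of a facet, for instance if $P$ and $P'$ are smooth, then $\varphi$ extends to an isomorphism $P\cong P'$.
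\end{theorem}

For the proof, given in Section~\ref{sec:iso}, we try to extend the Cox coordinates of $P$ from $X$ to $P'$. The obstructions come from thin simplex facets of a polytope, and tilting those facets removes them. Subsection~\ref{sub:ample} verifies \eqref{star} for terminal $X$ and in many other cases. Subsection~\ref{sub:smooth} treats deformation equivalence and shows that the list of smooth toric Fano varieties, unlike Reid's list, has no repeated Calabi-Yau family when $d\geq 4$. Subsection~\ref{sub:mirror} proves Theorem~\ref{thm:mirror}.

We do not settle the problem in full. Our arguments do not cover two ambient spaces which both fail to be $\Q$-factorial, or hypersurfaces which are only birational or symplectomorphic. In particular they do not classify isomorphisms between arbitrary crepant resolutions.

\section{Isomorphisms of Hypersurfaces in Different Toric Varieties}\label{sec:iso}

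\subsection{Background}
We work over $\C$ and assume $d\ge4$. For a complete toric variety $P$ with ray generators $u_k$, we write $D_k$ for the invariant prime divisors, $S=\C[x_1,\dots,x_r]$ for the Cox ring, $U\subset\A^r$ for the Cox open set, and $G=\operatorname{Hom}(\Cl P,\C^*)$. To a Weil divisor $L=\sum a_kD_k$ we attach
\[
e_k(q)=\langle q,u_k\rangle+a_k,\qquad Q=\{q\in M_\R \mid e_k(q)\ge0\text{ for all }k\},
\]
and the faces $Q_k=Q\cap\{e_k=0\}$. The monomials $\prod x_k^{e_k(q)}$ with $q\in Q\cap M$ form a basis of $S_L=H^0(P,L)$.

We use three facts about projective simplicial $P$ \cite[Theorems 9.1.3, 9.2.7, 9.2.10]{CLS}. First,
\begin{equation}\label{eq:coh}
H^p(P,L)_m=\widetilde H^{p-1}\bigl(\{k \mid e_k(m)<0\}\bigr),
\end{equation}
where a set of indices is given the structure of a simplicial complex by the cones of the fan. Second, $H^p(P,-L)=0$ for $p<d$ if $L$ is nef and big. Third, Serre duality holds for Weil divisors.

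The next lemma is a variant of vanishing theorems of Musta\c t\u a \cite{Mus} and Fujino \cite{Fuj}, proved by the multiplication argument of the latter.

\begin{lemma}\label{lem:van}
Let $P$ be projective and simplicial, let $L$ be a nef and big Weil divisor, and let $\pi$ be the morphism to its ample model. Let $B$ be a reduced invariant divisor such that $\pi$ is an isomorphism over a neighborhood of $\pi(B)$. Then $H^p(P,L-B)=0$ for $p>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:coh}, $H^p(P,L-B)_m=H^p(P,lL-B)_{lm}$ for all $l\ge1$. The sheaf $\mathcal O(-B)$ has no higher direct images under $\pi$. So the right side is zero for large divisible $l$ by Serre vanishing.
\end{proof}

Now let $P$ be a Gorenstein toric Fano variety with torus $T$. An anti-canonical hypersurface $X$ is \emph{nondegenerate} if it misses the fixed points and meets all other orbits transversally. It then has canonical singularities and trivial canonical class. Near each point of $X$, the variety $P$ is \'etale locally $X\times\A^1$, compatibly with the invariant divisors \cite{Bat}. Thus every Weil divisor $D$ on $P$ gives an exact sequence of divisorial sheaves
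\begin{equation}\label{eq:res}
0\to\mathcal O_P(D+K_P)\to\mathcal O_P(D)\to\mathcal O_X(D)\to0.
\end{equation}

\begin{lemma}\label{lem:cl}
If $X$ is nondegenerate, the $X\cap D_k$ are distinct prime divisors and $\Cl P\to\Cl X$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $X^\circ=X\cap T$. The anti-canonical morphism of $P$ is finite, and $X$ is a hyperplane section transverse to the orbits. By the Lefschetz theorem \cite[II.1.2]{GM}, $H^p(T,\Z)\to H^p(X^\circ,\Z)$ is bijective for $p<d-1$. The same theorem, applied to the orbits of codimension one, shows that $X\cap D_k$ is irreducible.

Units on $X^\circ$ modulo constants embed in $H^1(X^\circ,\Z)=M$, so they are the characters. As $H^1(X^\circ)$ has weight two, a smooth compactification has trivial Picard variety. Hence $\operatorname{Pic}X^\circ$ embeds in the weight two part of $H^2(X^\circ,\Z)$. This group is torsion free of weight four, so $\operatorname{Pic}X^\circ=0$. Therefore $\Cl X=\Z^r/M=\Cl P$.
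\end{proof}

It follows that $\widehat X$ is the relative spectrum of $\bigoplus_{D\in\Cl X}\mathcal O_X(D)$. With its $G$-action, it depends only on $X$ \cite[Chapter 1]{ADHL}. If $P$ is simplicial, then $\widehat X$ is smooth and transverse to all coordinate subspaces.

\subsection{Thin facets and tilts}\label{sub:tilt}
For the rest of this section we are in the situation of Theorem~\ref{thm:mirror} and assume \eqref{star}. Proposition~\ref{prop:ample}, which is independent of this section, shows that this includes the terminal case.

Identify $X$ with $X'$ by $\varphi$, so that $\Cl P=\Cl X=\Cl P'$. In particular $P'$ also has $r$ rays. We denote their generators by $u'_j\in N'$, and regard the Cox coordinates $y_j$ of $P'$ as functions on $\widehat X$. Let
\[
L=-K_{P'}|_X .
\]
It is ample and globally generated on $X$, and it is an ample Weil divisor on $P$. Its polytope $Q$ is simple and has the same normal fan as $\Delta$, but its vertices need not be lattice points.

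By Lemma~\ref{lem:van}, $H^1(P,L+K_P)=0$, so
\begin{equation}\label{eq:onto}
S_L\to H^0(X,L)\text{ is surjective.}
\end{equation}
Since $X$ meets every invariant curve, \emph{every edge of $Q$ contains a lattice point}. The vertices of a polytope which lie in an open half-space span a connected subgraph. We obtain:
\begin{enumerate}
\item[(H)] if an open half-space contains no lattice point of a face of $Q$, then it contains at most one vertex of that face.
\end{enumerate}

If $Q$ is a simplex, we take all the sets $V_i$ below to be empty. Assume in this subsection that it is not. Then two facets of $Q$ which are simplices are disjoint. Moreover, for each $i$ some lattice point of $Q$ has $e_i\ge1$, since otherwise (H) would make $Q$ a simple pyramid.

Call $v\ne i$ \emph{thin over $i$} if $e_i<1$ on $Q_v$. By (H), $Q_v$ then has a single vertex $p_v$ outside $Q_i$. So $Q_v$ is a simplex. Its other vertices are lattice points and $p_v$ is not, so $v$ determines $i$. Let $\Lambda_v$ index the other $d-1$ facets through $p_v$, and let $m_v$ be the vertex of $\Delta$ corresponding to $p_v$. We call $\bigcap_{\ell\in\Lambda_v}Q_\ell$ the \emph{outgoing edge} of $v$. As $p_v$ does not maximize $e_i$ on $Q$, the function $e_i$ increases along this edge. Hence
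\begin{equation}\label{eq:rel}
u_v=c\,u_i+\sum_{\ell\in\Lambda_v}c_\ell u_\ell\qquad\text{with }c,c_\ell>0.
\end{equation}

Let $V_i$ be the set of $v$ which are thin over $i$ and satisfy
\[
\langle m_v,u_i\rangle=0\qquad\text{and}\qquad e_v\ge e_i\text{ on }Q\cap M.
\]
For $v\in V_i$ put $a(v)=i$, and let $j_v$ be the largest integer such that $\bar e_v=e_v-j_ve_i$ is nonnegative on $Q\cap M$. Let $V=\bigcup V_i$. The facets $Q_v$ with $v\in V$ are pairwise disjoint, so $a(v)\notin V$ and $\Lambda_v\cap V=\emptyset$.

\begin{proposition}\label{prop:tilt}
Let $V'\subseteq V$. Replacing $u_v$ by $\bar u_v$ for $v\in V'$, in every cone of the fan of $P$, gives a tilt $P_{V'}$ of $(P,X)$, in which $X$ is anti-canonical. The class $L$ is nef on $P_{V'}$, with polytope $Q\cap\{\bar e_v\ge0,\ v\in V'\}$. It is positive on every invariant curve, except possibly those given by the outgoing edges of the $v\in V'$.
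\end{proposition}
\begin{proof}
Let $v\in V'$ and $i=a(v)$. By (H), $p_v$ is the only vertex of $Q$ at which $\bar e_v<0$. So $\bar u_v$ is interior to the cone spanned by $u_v$ and the $u_\ell$, $\ell\in\Lambda_v$. This gives $j_v<c$. Also $\langle m_v,\bar u_v\rangle=-1$, so $\bar u_v$ is primitive and (T2) holds. Both $u_v$ and $\bar u_v$ are interior to the cone spanned by $u_i$ and the $u_\ell$. Thus $P$ and $P_{V'}$ are weighted blowups, at the same fixed points, of the projective toric variety obtained by deleting the inequalities $e_v\geq0$, $v\in V'$. So $P_{V'}$ is projective and simplicial, with the same Cox open set $U$.

The polynomial $\bar f=\sum c_m\prod\bar x_k^{\langle m,\bar u_k\rangle+1}$ pulls back to $f\prod_{v\in V'} x_v^{j_v}$. The map in (T1) is clearly an isomorphism onto $\{\bar f=0\}$ where all $x_v\ne0$. Fix $v$. Since $m_v$ is the only point of $\Delta$ minimizing $\bar u_v$, we can write
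\[
\bar f=\bar x_i(\mu+\bar x_vh_1)+\bar x_v^{\,j_v}h_2,
\]
where $h_1,h_2$ are polynomials and $\mu$ is a monomial which is invertible on $U\cap\{\bar x_v=0\}$. So $\bar x_i/\bar x_v^{\,j_v}$ is regular on $\{\bar f=0\}$ near $\bar x_v=0$, which provides the inverse map. Both maps take values in $U$, because on either hypersurface the coordinates indexed by $\{v\}\cup\Lambda_v$ have no common zero. This proves (T1).

The points of $M_\R$ which $L$ assigns to the maximal cones are unchanged, except that $p_v$ slides along the outgoing edge until $\bar e_v=0$. It does not pass the lattice points of that edge. So all these points lie in the stated polytope, and only outgoing edges can shrink to a point.
\end{proof}

Put $\bar P=P_V$, with Cox ring $\bar S$. By (T1), the sequence \eqref{eq:res} is exact on each $P_{V'}$. The polytopes of $L$ on $P$ and $\bar P$ have the same lattice points, so \eqref{eq:onto} also holds for $\bar S_L$. The class of $\bar x_i$ is
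\[
\bar D_i=D_i+\sum_{v\in V_i}j_vD_v\in\Cl X .
\]

\subsection{A vanishing theorem}
The second embedding enters through the following lemma. It says that a coordinate of $P$ of large degree must occur linearly in the equation.

\begin{lemma}\label{lem:linear}
Let $I$ be a set of $d$ indices containing $i$, and let $\deg\colon\Cl X\to\Q$ be a homomorphism which is positive on $-K_P$ and on $D_k$ for $k\in I$. Assume one of the following.
\begin{enumerate}
\item[(a)] There is $v\notin I$ with $\deg D_v=-1$, the remaining $D_k$ have degree zero, and $\deg L\le\deg D_i-1$. The set $W=U\cap\{x_v=0\}$ is $(\A^I\setminus0)\times(\C^*)^{r-d-1}$.
\item[(b)] All $D_k$ with $k\notin I$ have degree zero, and $\deg L\le\deg D_i$. The set $W=(\A^I\setminus0)\times(\C^*)^{r-d}$ is contained in $U$.
\end{enumerate}
Then $f|_W$ has degree one in $x_i$.
\end{lemma}
\begin{proof}
The hypersurface $\widehat Z=\widehat X\cap W$ is smooth. Its equation is homogeneous of positive degree, so it is irreducible: a factor of positive degree would share a zero in $W$ with any other factor. The closure of $\widehat Z$ in the product of $\A^I$ with the torus is Cohen-Macaulay, and the added locus has codimension at least two. So every regular function on $\widehat Z$ is a polynomial in the $x_k$, $k\in I$, whose coefficients are Laurent polynomials in the torus coordinates.

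Let $Z\subseteq X$ be the image of $\widehat Z$. It is a prime divisor in case (a) and is open in case (b). Let $J$ be the set of $j$ with $y_j|_{\widehat Z}\ne0$. At most one index $j_0$ is missing from $J$. This can happen only in case (a), and then $y_{j_0}$ cuts out $X\cap D_v$ and has degree $-1$. As $\prod y_j$ has class $L$, we get
\[
\deg y_j\ge0\quad(j\in J),\qquad\sum_{j\in J}\deg y_j\le\deg x_i .
\]
Suppose $\deg y_j=\deg x_i$ for some $j\in J$. Then the other terms of the sum vanish. The relation $\sum_j(\deg y_j)u'_j=0$ now makes $u'_j$ zero or a positive multiple of $u'_{j_0}$, which is absurd. So each $y_j$ with $j\in J$ has smaller degree than $x_i$, and is given on $\widehat Z$ by a polynomial not involving $x_i$.

The generic point of $Z$ lies in the torus of $P'$ or in the open orbit of $D'_{j_0}$. Hence $\C(Z)$ is generated by Laurent monomials in the $y_j$, $j\in J$. The classes of these $y_j$ generate $\Cl X$, because $u'_{j_0}$ is primitive. So $x_i|_{\widehat Z}$ is a Laurent monomial in them times an element of $\C(Z)$. It is therefore a rational function of the other coordinates $x_k$, and the irreducible equation of $\widehat Z$ is linear in $x_i$.
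\end{proof}

The proof of the next result studies a ray whose removal disconnects a graph. The same picture appears in Ilten's description of deformations of toric varieties \cite{Ilt}.

\begin{proposition}\label{prop:van}
For every index $i$ and every $t\ge1$, we have $H^1(X,\bar D_i-tL)=0$.
\end{proposition}
\begin{proof}
We work on $P_i=P_{V_i}$, where $\bar D_i$ is an invariant prime divisor. Write $\tilde u_k$, $\tilde e_k$ and $\widetilde Q$ for its ray generators, affine functions and polytope. For $k\notin V_i$ these generators and functions are $u_k$ and $e_k$. The outgoing edges of the $v\in V_i$ avoid $Q_i$. By Proposition~\ref{prop:tilt}, $L$ is positive on all invariant curves which meet $\bar D_i$. So it is big, and Lemma~\ref{lem:van} gives
\[
H^2(P_i,K_{P_i}+\bar D_i-tL)=H^{d-2}(P_i,tL-\bar D_i)^\vee=0 .
\]
By \eqref{eq:res}, it suffices to prove $H^1(P_i,\bar D_i-tL)=0$. If $Q$ is a simplex, any two rays are adjacent and this follows from \eqref{eq:coh}. Assume that $Q$ is not a simplex and that the group is nonzero.

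Choose an invariant representative of $tL$ on $P_i$, with coefficients $a_k$, for which the part of weight zero is nonzero. Let $\Pi=\{k\mid a_k>0\}$. Since $H^1(P_i,-tL)=0$, the complex $\Pi$ is connected. By \eqref{eq:coh}, we must have $a_i=1$, and $\Pi\setminus\{i\}$ must be disconnected.

Let $I$ consist of $i$ and the indices outside $\Pi$. Let $C$ be the convex cone generated by the $\tilde u_k$ with $k\in I$, and let $\Gamma\subseteq C$ be the union of the cones of the fan with all rays in $I$. The connected components of $N_\R\setminus\Gamma$ correspond to those of $\Pi\setminus\{i\}$. Note that the functions $t\tilde e_k-a_k$ satisfy the same linear relations as the $\tilde u_k$.

\emph{Case 1: $C$ is not a hyperplane.} Then $N_\R\setminus C$ is connected or empty. So some component $\Pi_0$ of $\Pi\setminus\{i\}$ has all its rays in $C$. For $v\in\Pi_0$ write $\tilde u_v=s\,u_i+\sum_{k\notin\Pi}s_k\tilde u_k$ with $s,s_k\ge0$. Since $a_v\geq1$ and $a_k\le0$ for $k\notin\Pi$,
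\[
t\tilde e_v\ge1+s(te_i-1)\quad\text{on }\widetilde Q.
\]
Evaluating on $\widetilde Q_v$ shows that $s\ge1$ and that $e_i<1$ there. It follows that $\tilde e_v\ge e_i$ on $\widetilde Q\cap M=Q\cap M$. By the maximality of the integers $j_v$, we have $v\notin V_i$.

Thus $\tilde e_v=e_v$, and all lattice points of $Q_v$ lie in $Q_i$. By (H), $Q_v$ is a simplex. It is disjoint from the facets indexed by $V_i$, so $\widetilde Q_v=Q_v$ and $v$ is thin over $i$. This holds for every $v\in\Pi_0$. As simplex facets are disjoint, $\Pi_0=\{v\}$, and so $a_\ell\le0$ for all $\ell\in\Lambda_v$.

The relation \eqref{eq:rel} defines a homomorphism with $\deg D_i=c$, $\deg D_\ell=c_\ell$, $\deg D_v=-1$, and all other degrees zero. It is proportional to the degree on a curve in $D_v$, so it is positive on $L$ and $-K_P$. Moreover
\[
t\deg L=c+\sum_\ell c_\ell a_\ell-a_v\le c-1 .
\]
By Lemma~\ref{lem:linear}(a), $f|_{x_v=0}$ is linear in $x_i$. The monomial of $m_v$ involves $x_i$, so $\langle m_v,u_i\rangle=0$. Hence $v\in V_i$, a contradiction.

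\emph{Case 2: $C$ is a hyperplane.} A point of $C\setminus\Gamma$ would connect the two sides of $C$. So $\Gamma=C$, and the cones with rays in $I$ form a complete fan in $C$. No $v\in V_i$ belongs to $I$. Indeed, the $u_\ell$ with $\ell\in\Lambda_v$ span a cone of the fan, so they lie on one closed side of $C$. They do not all lie in $C$, and $\tilde u_v$ is a positive combination of them and $u_i$.

Choose a relation $u_i+\sum_{k\in I\setminus\{i\}}c_ku_k=0$ with all $c_k>0$. Then
\[
te_i+\sum_k c_k\,te_k=1+\sum_k c_ka_k\le1 .
\]
At a lattice point of $Q$ with $e_i\ge1$, all these $e_k$ vanish. As $Q$ is simple, the $u_k$ with $k\in I\setminus\{i\}$ are linearly independent. So $|I|=d$, and every proper subset of $I$ spans a cone. The relation defines a homomorphism with $\deg L\le1=\deg D_i$. By Lemma~\ref{lem:linear}(b), $f$ is linear in $x_i$. This means $\langle\Delta,u_i\rangle\le0$, whereas the origin is interior to $\Delta$.
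\end{proof}

\subsection{Comparing the two tori}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: monomial coordinates.} Consider the class $\bar D_i$ on $P'$. By \eqref{eq:res} and Proposition~\ref{prop:van}, the map
\[
H^1(P',\bar D_i+(t+1)K_{P'})\to H^1(P',\bar D_i+tK_{P'})
\]
is surjective for $t\ge1$. These groups vanish for $t\gg0$ by the lemma of Enriques-Severi-Zariski. So $H^1(P',\bar D_i+K_{P'})=0$, and $H^0(X,\bar D_i)$ is spanned by monomials in the $y_j$.

On $\bar P$ we have $H^1(\bar P,K_{\bar P}+\bar D_i)=H^{d-1}(\bar P,-\bar D_i)^\vee=0$, so $\bar S_{\bar D_i}=H^0(X,\bar D_i)$. In each degree $\bar D_i$, choose monomials in the $y_j$ which give a basis modulo $(\bar x_1,\dots,\bar x_r)^2$. These elements generate $\bar S$ freely, so they define a graded automorphism of $\bar S$. It preserves the semistable locus of an ample class, and hence acts on $\bar P$. After applying it, we may assume that
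\[
\text{each }\bar x_k\text{ restricts on }\widehat X\text{ to a monomial in the }y_j .
\]
From now on $\bar f$ denotes the equation of $X$ in these new coordinates. It remains to show that they exhibit $\bar P$ as a tilt of $(P',X)$.

\emph{Step 2: the equation.} The monomials define a homomorphism $M\to M'$. It is injective, for otherwise a nontrivial character would be constant on $X$ and $X$ would be rational. So we have an isogeny of tori $\psi\colon T'\to T$, which is injective on $X\cap T'$.

The monomials of $\bar S_L$ give a set $A$ of lattice points of $\Delta'$, contained in a coset of $M$. They span $H^0(X,L)$ by \eqref{eq:onto}. The only linear relation on $X$ among the monomials of $\Delta'$ is the equation $f'$ of $X$ in $P'$. Hence $A$ omits at most one lattice point of $\Delta'$, and such a point occurs in $f'$. Call it $m_0$; if there is none, let $m_0$ be any vertex. After scaling,
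\[
f'=\sigma-\chi^{m_0},
\]
where $\sigma\in\bar S_L$ is supported on $A\setminus\{m_0\}$. We record two properties of $\sigma$.
\begin{enumerate}
\item[(i)] On each prime divisor of $X$, at least two monomials of $\sigma$ are not identically zero. Indeed, the vertex monomials of $\Delta'$ all occur in $f'$ and generate the ample bundle $L$, so at least $d-1\ge3$ of them are nonzero on the divisor.
\item[(ii)] The section $\sigma$ has a zero on each invariant subvariety of $\bar P$ of dimension at least two. Indeed, such a subvariety contains an invariant curve which does not come from an outgoing edge, and $L$ is positive on that curve.
\end{enumerate}
Each invariant divisor of $\bar P$ meets $X$, since its class in $\Cl X$ is nonzero. So by (i), $\sigma$ has at least two terms modulo any $\bar x_k$.

Let $n$ be the order of $m_0-A$ in $M'/M$. The group $\ker\psi$ rescales $\chi^{m_0}$ relative to $\sigma$ by the $n$th roots of unity. It does so faithfully, because $\psi$ is injective on $X\cap T'$. Thus $\deg\psi=n$, and $X\cap T$ is cut out by $\sigma^n-\chi^{nm_0}$. Write $\chi^{nm_0}=\bar x^\alpha/\bar x^\beta$ with coprime monomials $\bar x^\alpha,\bar x^\beta$. No coordinate divides $\sigma^n\bar x^\beta-\bar x^\alpha$. So, up to a scalar,
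\begin{equation}\label{eq:norm}
\bar f=\sigma^n\bar x^\beta-\bar x^\alpha .
\end{equation}

\emph{Step 3: $n=1$.} Suppose $n\ge2$. By (ii), the smoothness of $\widehat X$ forces $\bar x^\alpha$ to be squarefree and to involve no two adjacent indices. But $\bar x^\alpha$ has class $\sum_k\bar D_k$, and the only squarefree monomial of this class is $\prod_k\bar x_k$. This is a contradiction.

So $M=M'$ and $T=T'$. The Newton polytope of $\bar f/\prod\bar x_k$ is a translate of $\Delta'$ on which all $\bar u_k$ are at least $-1$. Its interior lattice point must be the origin, so it equals $\Delta'$.

\emph{Step 4: the rays.} The complement of $T$ in $X$ has $r$ components $X\cap D'_j$, and the order of $\chi^m$ along the $j$th one is $\langle m,u'_j\rangle$. Let $B$ be the support of $\beta$.

If $k\notin B$, then $\bar f$ has at least two terms modulo $\bar x_k$. So one of the components meets the open orbit of $\{\bar x_k=0\}$, and its ray generator is $\bar u_k$. If $b\in B$, then $X\cap\{\bar x_b=0\}$ is the nonempty union of the strata $\{\bar x_a=\bar x_b=0\}$ with $a$ adjacent to $b$ and $\alpha_a>0$. Different $b$ give different strata. Since there are only $r$ components, each $b\in B$ has exactly one such $a=a(b)$, and we have found all the components.

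By (ii), $\sigma$ vanishes at some point of $\{\bar x_a=\bar x_b=0\}$. Smoothness of $\widehat X$ at that point gives $\alpha_a=1$. By (i), $\sigma$ does not vanish identically on this stratum. So \eqref{eq:norm} shows that $\bar x_b$ and $\bar x_a$ have orders $1$ and $\beta_b$ along it. The corresponding ray generator of $P'$ is therefore $\bar u_b+\beta_b\bar u_a$.

Thus the rays of $P'$ and $\bar P$ are related as in Definition~\ref{def:tilt}, with index set $B$ and $j_b=\beta_b$. The orders of vanishing identify the monomials of Step 1 with those in (T1). For $b\in B$, \eqref{eq:norm} shows that $m_0$ is the only point of $\Delta'$ at which $\bar u_b$ equals $-1$. So $\bar u_b$ is interior to the dual facet of $\nabla'$. Since $\alpha_k=\langle m_0,\bar u_k\rangle+1$, the rest of (T2) holds as well.

Finally, if $\nabla$ and $\nabla'$ have no lattice points interior to facets, then $V=B=\emptyset$ and $P=\bar P=P'$.
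\end{proof}

\section{Applications}

\subsection{Ample cones and terminal singularities}\label{sub:ample}
The ample cone of a hypersurface can be larger than that of its ambient space \cite{HLW,Sze}. For smooth Fano varieties this is excluded by an argument of Koll\'ar \cite{Bor}, which we adapt.

\begin{proposition}\label{prop:ample}
Let $X$ be a nondegenerate anti-canonical hypersurface in a $\Q$-factorial Gorenstein toric Fano variety $P$ of dimension $d\ge4$. Suppose that some divisor is ample on $X$ but not on $P$. Then $P$ has a small extremal contraction with one-dimensional fibers and exceptional locus of dimension at most two, and $X$ is not terminal.
\end{proposition}
\begin{proof}
Let $\pi$ contract an extremal ray on which the divisor is not positive. Then $\pi$ is finite on the ample divisor $X$, so its nontrivial fibers are curves. By \cite[\S15.4]{CLS}, the ray is given by a relation
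\[
c_au_a+c_bu_b=\sum_{j\in J}c_ju_j
\]
with positive coefficients, and the exceptional locus is $E=\bigcap_{j\in J}D_j$. Write $f|_E=\sum x_a^px_b^qf_{pq}$, where $pc_a+qc_b=c_a+c_b-\sum c_j$. If $J=\emptyset$, then $c_a=c_b$ and $p+q=2$. Otherwise $p=0$ or $q=0$, and there are exactly two terms, because $X$ contains no orbit.

The coefficients $f_{p0}$ and $f_{0q}$ cut out $X$ on $E\cap D_b$ and $E\cap D_a$, so they have ample classes on $\pi(E)$. When $J=\emptyset$, the class of $f_{11}$ is the average of these two. The coefficients have no common zero, since $X$ contains no fiber. So $\dim\pi(E)$ is less than the number of terms. As $d-1\ge3$, we conclude that $J\ne\emptyset$ and $\dim E\le2$.

From $pc_a=qc_b<c_a+c_b$ we may assume $p=1$. Then $\sum c_j=c_b$, and $qu_a+u_b$ is a lattice point in the relative interior of the face of $\nabla$ with vertices $u_j$, $j\in J$. As $2\le|J|\le d-1$, it defines a crepant exceptional divisor over $X$.
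\end{proof}

By Lemma~\ref{lem:cl}, condition \eqref{star} therefore holds whenever $X$ is terminal, and whenever $P$ has no such contraction.

\subsection{Smooth toric Fano varieties}\label{sub:smooth}
Two projective manifolds are \emph{deformation equivalent} if they are joined by a chain of smooth projective families over connected bases.

\begin{corollary}\label{cor:def}
Let $P$ and $P'$ be Gorenstein toric Fano varieties of dimension $d\ge4$, with $P$ $\Q$-factorial. Suppose that they contain smooth anti-canonical hypersurfaces which are deformation equivalent. Then the conclusion of Theorem~\ref{thm:mirror} holds. If $P$ and $P'$ are smooth, they are isomorphic.
\end{corollary}
\begin{proof}
We may take both hypersurfaces to be nondegenerate. Let $X$ be the one in $P$, and put $Z_k=X\cap D_k$. We have $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. Since $Z_k$ is ample in the toric variety $D_k$,
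\[
H^1(X,Z_k)=H^1(Z_k,K_{Z_k})=H^{d-3}(Z_k,\mathcal O)^\vee=0 .
\]
The Euler sequence gives $H^1(X,T_P|_X)=0$. So all small deformations of $X$ are nondegenerate hypersurfaces in $P$. The same holds for $X'\subset P'$.

The Kuranishi spaces along the chain are smooth by the Bogomolov-Tian-Todorov theorem. Every polarization extends over them, as $H^2(\mathcal O)=0$. So the connected components of the polarized moduli stacks are irreducible. In each one, the nondegenerate hypersurfaces of $P$ form a constructible set, which contains a dense open set as soon as it has an interior point. Moving along the chain, we find a small deformation of $X'$ which is a nondegenerate hypersurface in both $P$ and $P'$. Now apply Theorems~\ref{thm:mirror} and~\ref{thm:main}.
\end{proof}

\begin{example}
There are $124$, $866$ and $7622$ smooth toric Fano varieties of dimensions $4$, $5$ and $6$; see \cite{Obr}. They give exactly that many deformation classes of Calabi-Yau manifolds. Example~\ref{ex} shows that the last assertion of Corollary~\ref{cor:def} fails if one of the two varieties is allowed a single singular point.
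\end{example}

\subsection{Equivalence of the mirrors}\label{sub:mirror}
For a finite set $\Xi\subset N$, let $\F_\Xi$ be the span of the monomials $\chi^u$ with $u\in\Xi\cup\{0\}$, and put $\F_\nabla=\F_{\nabla\cap N}$. Fix any regular star triangulation of $\Delta$ with lattice vertices. An element $w\in\F_\nabla$ defines an anti-canonical hypersurface $\mathcal Y_w$ in the corresponding Cox stack. For nondegenerate $w$ it is a smooth connected orbifold, and these are the \emph{Batyrev mirrors} of $X\subset P$.

Call $\rho\in N$ a \emph{root} if it is interior to a facet of $\nabla$, and let $m_\rho$ be the dual vertex of $\Delta$. It is a Demazure root of the mirror stack, and acts on $\F_\nabla$ by the derivation
\[
\delta_\rho\chi^u=(\langle m_\rho,u\rangle+1)\chi^{u+\rho}.
\]
Let $R$ be the group of automorphisms of the stack generated by the roots. Aspinwall, Greene, and Morrison \cite{AGM} proposed using $R$ to remove the monomials $\chi^\rho$ from $w$. We will remove a different set of monomials, dictated by a tilt.

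Assume that $\widehat X$ is smooth and that $\bar P$ is a tilt of $(P,X)$. An element $h\in G$ multiplies $\bar x_k$ by $\exp(2\pi\sqrt{-1}\,\bar\theta_k(h))$, with $0\le\bar\theta_k(h)<1$. Let $G_1$ be the set of $h$ which have a fixed point on $\widehat X$ of age one. Put
\[
\bar\Xi=\{\bar u_1,\dots,\bar u_r\}\cup\Bigl\{\sum_k\bar\theta_k(h)\bar u_k\Bigm|h\in G_1\Bigr\}.
\]
This set depends only on $X$, the fan of $\bar P$, and the identification $\Cl\bar P=\Cl X$.

\begin{proposition}\label{prop:dense}
We have $\bar\Xi\subset\nabla\cap N$, and $R\cdot\F_{\bar\Xi}$ is dense in $\F_\nabla$.
\end{proposition}
\begin{proof}
Since $X$ has quotient singularities, all faces of $\nabla$ of codimension at least two are simplices. Let $\Xi$ be the set of their lattice points. Write $u\in\Xi$ as a convex combination $\sum_{k\in\tau}\theta_ku_k$ of the vertices of a face, with $\theta_k>0$. If $u$ is not a vertex, the weights $\theta_k$ define an element $h\in G$. By transversality of $\widehat X$ to the coordinate subspaces, the elements so obtained are exactly those of $G_1$. Let $\bar u\in\bar\Xi$ be the point attached to $h$, or the point $\bar u_k$ if $u=u_k$. Every point of $\bar\Xi$ arises in this way. If $\tau\cap V=\emptyset$, then $\bar u=u$.

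Suppose that $v\in\tau\cap V$. Put $a=a(v)$, and let $F$ be the facet dual to $m_v$. By (T1), the $\bar u_k$ with $k\in\tau$ and the $u_{a(v')}$ with $v'\in\tau\cap V$ lie in one cone of the fan of $\bar P$. By (T2), each such $\bar u_{v'}$ lies in $F$. Hence $m_{v'}=m_v$, and then $a(v')=a$. Thus $u_k\in F$ for all $k\in\tau\setminus\{a\}$. As $\langle m_v,u\rangle$ is an integer, $a\notin\tau$.

Let $s=\sum_{v'\in\tau\cap V}j_{v'}\theta_{v'}$. Then $\bar u=u-\lfloor s\rfloor u_a$. For an integer $1\le p\le s$,
\[
u-pu_a=\Bigl(1-\frac ps\Bigr)u+\frac ps\sum_{k\in\tau}\theta_k\bar u_k=(s-p)u_a+\sum_{k\in\tau}\theta_k\bar u_k .
\]
The first expression shows that this point is a root in $F$. We call these roots the \emph{string} of $u$. In particular $\bar\Xi\subset\nabla\cap N$.

For density, it suffices to find $w\in\F_{\bar\Xi}$ such that $\F_{\bar\Xi}$ and the $\delta_\rho w$ span $\F_\nabla$. Let $\kappa$ be an integral strictly convex support function on the fan of $\bar P$, positive away from the origin. For $\epsilon\ne0$, use the basis $b_u=\epsilon^{\kappa(u)}\chi^u$ of $\F_\nabla$, and take $w=1+\sum_{a\in a(V)}b_{u_a}$. Then
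\[
\epsilon^{\kappa(\rho)}\delta_\rho w=b_\rho+\sum_{a\in a(V)}(\langle m_\rho,u_a\rangle+1)\,\epsilon^{\kappa(\rho)+\kappa(u_a)-\kappa(\rho+u_a)}\,b_{\rho+u_a}.
\]
The coefficients are polynomials in $\epsilon$, so it is enough to check spanning at $\epsilon=0$. There only the terms survive for which $\rho$ and $u_a$ lie in a common cone.

If $\rho$ is in the string of $u$, the second expression for $u-pu_a$ shows that every cone containing $\rho$ contains $\bar u_v$, and that one of them contains $u_{a(v)}$. By (T2), the vector at $\epsilon=0$ is $b_\rho+b_{\rho+u_{a(v)}}$. Starting from $b_{\bar u}$ and climbing the string, we see that the span contains $b_u$ for all $u\in\Xi$. For an arbitrary root $\rho$, the surviving terms other than $b_\rho$ have larger $\kappa$. By descending induction on $\kappa$, the span contains every $b_\rho$.
\end{proof}

The derived equivalence below is obtained by the partial compactification method of \cite{FK} and \cite[Corollary 2.10]{DFK}. We include the argument in the form that we need.

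\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
By Theorem~\ref{thm:main}, we may identify $N$ with $N'$ so that $(P,X)$ and $(P',X')$ have a common tilt and the same set $\bar\Xi$. Apply Proposition~\ref{prop:dense} to both. A general $w=\sum w_u\chi^u\in\F_{\bar\Xi}$ defines hypersurfaces $\mathcal Y_w$ and $\mathcal Y'_w$ which are isomorphic to Batyrev mirrors of $X\subset P$ and $X'\subset P'$. The general mirror of either arises in this way. Both are irreducible and contain $\{w=0\}\subset N^\vee\otimes\C^*$ as an open subset, so they are birational.

Let $\mathcal A=(\Delta\cup\Delta')\cap M$. A regular triangulation $\mathcal T$ of $\mathcal A$ defines a smooth toric Calabi-Yau stack $\mathcal V_{\mathcal T}$, with coordinates $z_m$ for $m\in\mathcal A$. It carries the function
\[
\mathsf W=\sum_uw_u\prod_{m\in\mathcal A}z_m^{\langle m,u\rangle+1},
\]
which is regular because $\bar\Xi\subset\nabla\cap\nabla'$. Let $\mathcal C_{\mathcal T}$ be the idempotent complete category of factorizations of $\mathsf W$, graded by scaling $z_0$. For neighboring chambers of the secondary fan, these categories are equivalent \cite{BFK,HL}. The equivalence lifts an object to a window and restricts it, so it commutes with restriction to the common open substack.

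Extend the chosen star triangulations of $\Delta$ and $\Delta'$ to regular triangulations $\mathcal T$ and $\mathcal T'$ of $\mathcal A$, by giving the remaining points large heights. Along a generic segment joining the two height functions, the origin stays a vertex. We obtain an equivalence $\Phi\colon\mathcal C_{\mathcal T}\to\mathcal C_{\mathcal T'}$ which commutes with restriction to $\mathcal U=\{z_m\ne0\text{ for all }m\ne0\}$.

The total space of the canonical bundle of the ambient stack of $\mathcal Y_w$ is open in $\mathcal V_{\mathcal T}$ and contains $\mathcal U$. There the critical locus of $\mathsf W$ is $\mathcal Y_w$, and the factorization category is $\Db(\operatorname{coh}\mathcal Y_w)$ \cite{Isi,Shi,Hir}. Being proper, $\mathcal Y_w$ is open and closed in the whole critical locus. Hence
\[
\mathcal C_{\mathcal T}=\Db(\operatorname{coh}\mathcal Y_w)\oplus\mathcal B,\qquad
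\mathcal C_{\mathcal T'}=\Db(\operatorname{coh}\mathcal Y'_w)\oplus\mathcal B',
\]
where $\mathcal B$ and $\mathcal B'$ restrict to zero on $\mathcal U$ and the first summands do not. The derived category of a connected orbifold with trivial generic stabilizer is indecomposable. So in each decomposition the first summand is the only indecomposable one which survives on $\mathcal U$, and $\Phi$ identifies the two.
\end{proof}

\end{document}
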